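# HOMOMORPHISMS OF THE SEMIGROUPS OF ENDOMORPHISMS OF FREE ASSOCIATIVE ALGEBRAS OVER COMMUTATIVE RINGS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $A=R\langle X\rangle$ and $B=S\langle Y\rangle$ be free associative algebras over arbitrary commutative rings, with $|X|\ge 2$. We study semigroup homomorphisms $End\,A\to End\,B$. For $|Y|\le|X|<\infty$ we prove that every such homomorphism, over each of two complementary factors of $S$, either collapses all endomorphisms factoring through a smaller rank, or comes from a homomorphism of ground rings, a change of base and a partial reversal of words. We describe all isomorphisms $End\,A\to End\,B$ in all ranks $|X|\geq2$, finite or infinite. It follows that $Aut\,End\,A$ is generated by semi-inner and mirror automorphisms exactly when $R$ has no nontrivial idempotents. In rank one the description fails.

## 1. INTRODUCTION

Let $R$ be a commutative ring, $A=R\langle X\rangle$ the free associative algebra with 1 on a set $X$, and $End\,A$ its semigroup of endomorphisms. Let $\mathcal A^\circ_R$ be the category of finitely generated free associative $R$-algebras. The problem of finding the automorphisms of $End\,A$ and of $\mathcal A_R^\circ$ comes from Plotkin's universal algebraic geometry [11], where they govern the comparison of the geometries of two algebras.

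Kanel-Belov, Berzins and Lipyanski [1] proved that $Aut\,End\,A$ is generated by semi-inner and mirror automorphisms when $R$ is a field and $X$ is finite. Our aim is to remove three hypotheses from this theorem: that the ground ring is a field, that the rank is finite, and that the map of semigroups is bijective.

We prove that for $2\le |X|<\infty$ and $|Y|\le|X|$ every homomorphism $End\,R\langle X\rangle\to End\,S\langle Y\rangle$ splits into a degenerate part and a standard part (Theorem 4.1). Here $R$ and $S$ are arbitrary commutative rings. We then show that every isomorphism is standard, for any $|X|\ge2$ (Theorem 4.2). Thus $End\,A$ determines $R$ and $|X|$, and
$$Aut\,End\,A\cong Aut_R\,A\rtimes(Idem\,R\rtimes Aut\,R),$$
where $Idem\,R$ is the Boolean group of idempotents of $R$. The statement of [1] therefore holds over every domain and every local ring, and fails over $\mathbb Z/6$. To our knowledge, Theorem 4.1 and the infinite rank case of Theorem 4.2 are new even over fields. The rank conditions cannot be dropped (Examples 4.6 and 4.7). We do not describe $Aut\,End\,R[x]$, and we do not classify the degenerate homomorphisms further.

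Earlier, Lipyanski [10] treated the automorphisms of $End\,A$ over a domain under the assumption that they are quasi-inner, that is, induced by a bijection of $A$. For polynomial algebras over a field, $Aut\,End$ was found by Berzins [5] for infinite fields and by Belov-Kanel and Lipyanski [2] in general. Theorem 4.5 extends these results in rank at least two. The dichotomy in Theorem 4.1 is modelled on that of Jodeit and Lam [9] for multiplicative maps of matrices.

Note that the categorical problem has been studied separately. Autoequivalences of the category of all algebras over a domain were found by Clark and Bergman [6]; see also [4], and [7] for commutative algebras over any ring. The category $\mathcal A^\circ_R$ over a field is treated in [1, 12]. Our Theorem 4.4 is close to these results.

From [1] we take the endomorphisms $e_{ij}$, the use of Bergman's centralizer theorem, and a commutator test for rank one. The linear action on $I/I^2$ appears in [2, 10], and the derived operations in [12, 14]. These works use the inverse automorphism to produce a base. We have no inverse, so we construct the base from a determinant and prove that it generates by a growth estimate.

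## 2. Homomorphisms of the semigroup $End\,A$ and retracts of free algebras

Throughout, $R$ and $S$ are nonzero commutative rings with 1, and algebras have 1. Endomorphisms are composed as maps. A homomorphism of semigroups need not preserve the identity. Let $A=R\langle X\rangle$, where $X=\{x_1,x_2,\dots\}$ has any cardinality at least 2, and let $I_A$ be the ideal generated by $X$.

**Definition 2.1.** The endomorphism $\theta_a$ sends $x_1$ to $a\in A$. The endomorphism $e_{ij}$ sends $x_j$ to $x_i$, and $e_\Gamma$ fixes the $x_i$ with $i\in\Gamma$. Each of them sends all other generators to $0$. We put $o=e_\varnothing$.

We have $\varphi\theta_a=\theta_{\varphi(a)}$ and $\varphi o=o$ for all $\varphi$. Also $o\varphi=o$ if and only if $\varphi(I_A)\subseteq I_A$.

**Definition 2.2.** Let $B$ be an $S$-algebra, $\sigma:R\to S$ a ring homomorphism, and $\varepsilon\in S$ an idempotent. An additive map $s:A\to B$ is a *mixed homomorphism* of type $(\sigma,\varepsilon)$ if $s|_R=\sigma$ and
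$$s(ab)=(1-\varepsilon)s(a)s(b)+\varepsilon s(b)s(a).$$

Given the type, $s$ is determined by the elements $s(x)$, $x\in X$, and these can be prescribed freely.

**Definition 2.3.** A homomorphism $\Phi:End\,A\to End\,B$ is *standard* if there is a mixed homomorphism $s$ such that $(s(x))_{x\in X}$ is a base (a family of free generators) of $B$ and
$$\Phi(\varphi)\,s=s\,\varphi\quad\text{for all }\varphi\in End\,A.\tag{2.1}$$

Every mixed homomorphism taking $X$ to a base defines a unique $\Phi$ by (2.1). If $\sigma$ is bijective, then so is $s$, and $\Phi(\varphi)=s\varphi s^{-1}$. For $B=A$, the semi-inner automorphisms of [1] are those with $\varepsilon=0$. Together with the mirror ones they generate the group of those with $\varepsilon\in\{0,1\}$.

**Proposition 2.4.** A standard homomorphism $\Phi$ determines $s$.

*Proof.* Let $s'$ be another such map and $u_i=s(x_i)$. The element $s'(x_1)$ is fixed by $\Phi(e_{11})$, so it equals $g(u_1)$ for a polynomial $g$. Applying $\Phi(\theta_a)$ gives $s'(a)=g(s(a))$. Hence $g(u_1+u_2)=g(u_1)+g(u_2)$ in the free algebra, so $g(t)=ct$. Taking $a=1$ gives $c=1$. □

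**Definition 2.5.** Let $|X|=n<\infty$. A homomorphism $\Phi$ is *degenerate* if it takes a single value on all endomorphisms that factor through a free algebra of rank $n-1$.

For a commutative $S$-algebra $S'$, the words "$\Phi$ over $S'$" refer to $\varphi\mapsto\Phi(\varphi)\otimes 1\in End(B\otimes_SS')$. The residue fields of $S$ are taken at all prime ideals.

**Lemma 2.6.** Let $B$ be a retract of a free $S$-algebra $\mathcal F$. Let $I$ be the kernel of an $S$-algebra homomorphism $B\to S$, and $V=I/I^2$. Then $V$ is projective, $gr\,B=\bigoplus I^k/I^{k+1}$ is the tensor algebra of $V$, and $\bigcap I^k=0$. Moreover:

1. If the classes of $z_1,\dots,z_n$ form a basis of $V$, then $B$ embeds in its completion $S\langle\langle z_1,\dots,z_n\rangle\rangle$.
2. If idempotent endomorphisms $f,g$ preserve $I$, satisfy $fg=gf=g$, and induce the same map on $V$, then $f=g$.

*Proof.* Let $\pi:\mathcal F\to B$ be the retraction. After a translation, the free generators of $\mathcal F$ generate the ideal $I_{\mathcal F}=\pi^{-1}(I)$. Then $I^k=\pi(I_{\mathcal F}^k)=B\cap I_{\mathcal F}^k$. So $gr\,B$ is the image of $gr\,\pi$, which acts on the tensor algebra $gr\,\mathcal F$ by the tensor powers of a linear projection. This proves the first assertions and (1).

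In (2), $f$ and $g$ agree on $gr\,B$. The element $f(b)-g(b)$ is fixed by $f$ and killed by $g$. It therefore has no nonzero leading form, and is zero. □

We will also use Bergman's theorem [3]: in a free associative algebra over a field $k$, the centralizer of a non-scalar element is a polynomial ring $k[t]$.

## 3. Actions of the semigroup $End\,A$ on retracts of free algebras

In this section $A=R\langle x_1,\dots,x_n\rangle$ with $n\ge2$. The algebra $B$ is a retract of a free $S$-algebra $\mathcal F$ with a finite base $\{y_j\}$, and $\pi:\mathcal F\to B$ is the retraction. We fix a homomorphism $\Phi:End\,A\to End\,B$ satisfying the following condition.

$(*)$ The image of $\Phi(o)$ is $S$. If $I=\ker\Phi(o)$ and $V=I/I^2$, then the maps induced on $V$ by $\Phi(e_{11}),\dots,\Phi(e_{nn})$ add up to the identity, and $L=\Phi(e_{11})V$ has rank 1 at every prime of $S$.

Note that $\Phi(\varphi)$ preserves $I$ whenever $\varphi$ preserves $I_A$. Our goal is to prove that $\Phi$ is standard. Put
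$$e=\Phi(e_{11}),\qquad P=e(B),\qquad J=\ker e,\qquad E=J/J^2 .$$
Condition $(*)$ and all these objects are compatible with change of $S$. From $B=P\oplus J$ we get
$$(P\cap I)/(P\cap I)^2=L,\qquad J/(IJ+JI)=\ker(e|_V).$$
By Lemma 2.6, $P$ embeds over each local ring of $S$ in a power series ring in one variable. Hence $P$ is commutative, and the $P$-bimodule $E$ is a module over $P\otimes_SP$.

**Definition 3.1.** A *parameter* is an element $z\in P\cap I$ whose class is a basis of $L$. Given a parameter, we put
$$s(a)=\Phi(\theta_a)z,\qquad z_i=s(x_i),\qquad F=s(x_1+x_2),\qquad G=s(x_1x_2).$$

Parameters exist when $S$ is local.

**Lemma 3.2.** Let $z$ be a parameter. Then (2.1) holds and $B\subseteq S\langle\langle z_1,\dots,z_n\rangle\rangle$. Every word of $F-z_1-z_2$ and of $G$ contains both $z_1$ and $z_2$, and no other letter. For $a,b\in I_A$,
$$s(a+b)=F(s(a),s(b)),\qquad s(ab)=G(s(a),s(b)).\tag{3.1}$$

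*Proof.* Equality (2.1) follows from $\varphi\theta_a=\theta_{\varphi(a)}$. We have $s(0)=0$ and $s(I_A)\subseteq I$. The $\Phi(e_{ij})$ act on $V$ as matrix units, so by $(*)$ the classes of $z_i=\Phi(e_{i1})z$ form a basis of $V$.

If $\varphi$ preserves $I_A$, then $\Phi(\varphi)$ acts on series by the substitution $z_i\mapsto s(\varphi(x_i))$. Apply this to $F$ and $G$. The choices $\varphi=e_{\{1,2\}},e_{11},e_{22}$ give the assertion about words. A map $\varphi$ with $x_1\mapsto a$, $x_2\mapsto b$ gives (3.1). □

We write $G=\alpha z_1z_2+\beta z_2z_1+\cdots$. Let $\tau$ be the endomorphism sending $x_2$ to $x_1x_2$ and fixing the other generators. Since $\tau e_{11}=e_{11}\tau=e_{11}$, the map $\Phi(\tau)$ acts on $E$ linearly over $P\otimes P$.

**Lemma 3.3.** The $P\otimes P$-module $E$ is finitely generated and projective, so that $\ell=\det(\Phi(\tau)|_E)\in P\otimes P$ is defined. Let $z$ be a parameter, and map $P\otimes P$ to $S[[v,w]]$ by $z\otimes1\mapsto v$, $1\otimes z\mapsto w$. Then $z_2,\dots,z_n$ is a basis of $E\otimes_{P\otimes P} S[[v,w]]$, and the image of $\ell$ is
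$$\ell(v,w)=\sum g_{ij}v^iw^j=\alpha v+\beta w+\cdots,$$
where $g_{ij}$ is the coefficient of $z_1^iz_2z_1^j$ in $G$.

*Proof.* Let $W$ be the free $P\otimes P$-module on symbols $dy_j$. Let $d:\mathcal F\to W$ be the derivation with $d(fg)=e\pi(f)\,dg+df\,e\pi(g)$. It induces a module map $E\to W$. The map $f\mapsto\pi f-e\pi f \bmod J^2$ is a derivation of the same kind. Hence $dy_j\mapsto\pi y_j-e\pi y_j$ defines a left inverse $W\to E$, and $E$ is a direct summand of $W$.

By Nakayama's lemma, $z_2,\dots,z_n$ generate $E\otimes S[[v,w]]$. Taking the part of a series of degree one in $z_2,\dots,z_n$, with $z_1^iz_kz_1^j$ read as $v^iw^jz_k$, shows that they are independent. Finally, $\Phi(\tau)$ sends $z_2$ to $G$ and fixes $z_3,\dots,z_n$. □

Now define
$$u=(1\otimes\Phi(o))(\ell)+(\Phi(o)\otimes1)(\ell)\in P .$$
This definition involves no choice and commutes with change of $S$. In terms of a parameter, $u=\ell(z,0)+\ell(0,z)$. Localizing, we see that $u\in I$.

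**Proposition 3.4.** Let $S=k$ be a field. Then $u$ is a parameter, $P=k[u]$, and the elements $u_i=\Phi(e_{i1})u$, $i\ge2$, generate $E$.

*Proof.* The commutative algebra $P\neq k$ lies in some $k[t]\subseteq\mathcal F$, by Bergman's theorem. Hence $P=e\pi(k[t])$ has one generator $z$, which we take in $I$. It is a parameter, and $P\otimes P=k[v,w]$.

The module $\Lambda=\bigwedge^{n-1}E$ is projective of rank one over this factorial ring, so it is free. The element $\zeta=z_2\wedge\dots\wedge z_n$ is nonzero, and $\Phi(\tau)$ acts on $\Lambda$ as multiplication by $\ell$.

For $a\ge0$, let $\kappa_a$ send $x_1$ to $x_1^a$ and fix the other generators. It commutes with $e_{11}$. So $\Phi(\kappa_a)$ acts on $\Lambda$, semilinearly with respect to $v\mapsto g_a(v)$, $w\mapsto g_a(w)$, where $g_a(z)=s(x_1^a)\in k[z]$. It fixes $\zeta$. Applying the relation $\kappa_a\tau=\tau^a\kappa_a$ to $\zeta$ yields
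$$\ell(g_a(v),g_a(w))=\ell(v,w)^a.\tag{3.2}$$
The case $a=0$ shows that $\ell\ne0$. Since $\ell(0,0)=0$, the polynomial $\ell$ is not constant. So (3.2) gives $\deg g_a=a$ for $a\ge1$. On the other hand, $z^a$ divides $g_a$ by (3.1). Therefore $g_a=\gamma_az^a$ with $\gamma_a\ne0$. In particular $\alpha+\beta=\gamma_2\ne0$, and the linear part $\ell_1$ of $\ell$ is nonzero.

Suppose that $\ell\neq\ell_1$, and let $\ell_r$, $r\ge2$, be its next nonzero homogeneous component. Choose $a\in\{2,3\}$ invertible in $k$. The right side of (3.2) has the nonzero component $a\ell_1^{a-1}\ell_r$, of degree $a+r-1$. The left side has no component of degree strictly between $a$ and $ar$. This is a contradiction. So $\ell=\ell_1$ and $u=(\alpha+\beta)z$.

Finally, write $\zeta=D(v,w)\zeta_0$, where $\zeta_0$ generates $\Lambda$. Since $\Phi(\kappa_2)$ fixes $\zeta$, the polynomial $D(\gamma_2v^2,\gamma_2w^2)$ divides $D(v,w)$. Hence $D$ is a nonzero constant, and $z_2,\dots,z_n$ is a basis of $E$. □

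**Corollary 3.5.** The conclusions of Proposition 3.4 hold over every $S$.

*Proof.* The quotients of $L$ by the span of $u$, and of $E$ by the span of $u_2,\dots,u_n$, are finitely generated over $S$ and $P\otimes P$ respectively. They vanish over all residue fields of $S$, so they are zero. In particular $u$ is a parameter.

The elements $p_j=e\pi(y_j)$ generate $P$. Let $N$ bound their degrees in $\mathcal F$, and expand $p_j=\sum_rc_{jr}u^r$ in $S[[u]]$. Over each residue field, $p_j$ is a polynomial in the non-scalar element $u$, necessarily of degree at most $N$. So the elements $p_j-\sum_{r\le N}c_{jr}u^r$ of $\mathcal F$ have nilpotent coefficients. These finitely many coefficients generate a nilpotent ideal $\mathfrak n$. Applying $e\pi$, we get $P=S[u]+\mathfrak nP$, whence $P=S[u]$. □

From now on we take $z=u$, so that $z_i=u_i$.

**Lemma 3.6.** We have $F=u_1+u_2$ and $G=(1-\varepsilon)u_1u_2+\varepsilon u_2u_1$ for an idempotent $\varepsilon\in S$.

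*Proof.* Put $U(t)=\ell(t,0)$ and $U'(t)=\ell(0,t)$. The definition of $u$ now reads $U(t)+U'(t)=t$. In particular $\alpha+\beta=1$.

The leading forms of $s(x_1^2)$, $s(x_2^2)$, $s(x_1x_2)$ are $u_1^2$, $u_2^2$, $\alpha u_1u_2+\beta u_2u_1$. Together with $u_1u_2-u_2u_1$ they form a basis of the quadratic forms in $u_1,u_2$. Hence substituting these three elements is injective on $S\langle\langle t_1,t_2,t_3\rangle\rangle$. By (3.1), the distributive law of $A$ therefore gives the identity
$$G(F(t_1,t_2),t_3)=F(G(t_1,t_3),G(t_2,t_3)),\tag{3.3}$$
and likewise for the second argument of $G$.

Compare in (3.3) the words that contain $t_3$ exactly once, at the end. This gives $U(F(t_1,t_2))=U(t_1)+U(t_2)$. The words that contain it exactly once, at the beginning, give the same equality for $U'$. Adding the two, we obtain $F(t_1,t_2)=t_1+t_2$.

Thus $G$ is additive in each argument. A word of $G$ containing the first variable twice would produce, on the left of (3.3), a word containing both $t_1$ and $t_2$. The right side has no such word. The same holds for the second variable, so $G=\alpha u_1u_2+\beta u_2u_1$. Comparing the coefficients of $u_1^2u_2$ in $G(u_1^2,u_2)=G(u_1,G(u_1,u_2))$ gives $\alpha=\alpha^2$. Take $\varepsilon=\beta$. □

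**Lemma 3.7.** The elements $u_1,\dots,u_n$ form a base of $B$.

*Proof.* We have $S\langle u_1,\dots,u_n\rangle\subseteq B\subseteq S\langle\langle u_1,\dots,u_n\rangle\rangle$, and must show that each $b\in B$ is a polynomial. For a word $\mathbf w$, let $p(\mathbf w)$ be the number of letters $u_1$ in it, and $r(\mathbf w)$ the number of other letters.

Since $P=S[u_1]$, the algebra $B$ is generated by $u_1$ and the elements $\eta_j=\pi y_j-e\pi y_j\in J$. The ideals $J$ and $J^2$ are spanned by the monomials in these generators having at least one, respectively two, factors $\eta$. By Corollary 3.5, each $\eta_j$ is a finite linear combination of

* words $u_1^au_iu_1^{a'}$ with $i\geq2$, and
* monomials in $u_1$ and the $\eta$'s with at least two factors $\eta$.

Let $C$ bound the number of factors $u_1$ written in any of these finitely many terms. Every word occurring in some $\eta_j$ has $r\ge1$. We claim that it satisfies $p\le C(2r-1)$.

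This is clear for a term of the first kind. A word coming from a term of the second kind consists of at most $C$ letters $u_1$ and of $q\ge2$ words of the $\eta$'s, each with smaller $r$. By induction on $r$,
$$p\le C+C(2r-q)\le C(2r-1).$$
Consequently, for each $b\in B$ there is a constant $c(b)$ such that all words of $b$ satisfy
$$p\le 2Cr+c(b).\tag{3.4}$$

Put $a=2C+1$. Let $\varphi$ fix $x_1$ and send $x_i$ to $x_1^ax_i$ for $i\ge2$. By Lemma 3.6, $\Phi(\varphi)$ acts by $u_i\mapsto u_1^au_i$ over $(1-\varepsilon)S$ and by $u_i\mapsto u_iu_1^a$ over $\varepsilon S$, for $i\geq2$. Both substitutions are injective on words. So each word $\mathbf w$ of $b$ yields a word of $\Phi(\varphi)b$ with $p(\mathbf w)+a\,r(\mathbf w)$ letters $u_1$ and $r(\mathbf w)$ other letters. Inequality (3.4) for $\Phi(\varphi)b\in B$ gives
$$p(\mathbf w)+r(\mathbf w)\le c(\Phi(\varphi)b).$$
Thus the words of $b$ have bounded length. □

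**Proposition 3.8.** A homomorphism satisfying $(*)$ is standard.

*Proof.* The formulas of Lemma 3.6 are equalities in $B$. We may therefore apply $\Phi(\varphi)$ to them for any $\varphi$ with $x_1\mapsto a$, $x_2\mapsto b$, where $a,b\in A$ may have constant terms. So $s$ is additive and obeys the product rule of Definition 2.2. The elements of $s(R)$ are fixed by $\Phi(o)$, hence lie in $S$. From $s(1)u_1=u_1$ we get $s(1)=1$. Thus $s$ is a mixed homomorphism, and Lemmas 3.2 and 3.7 finish the proof. □

## 4. Structure of homomorphisms and automorphisms of the semigroup $End\,A$

We can now prove the main results.

**Theorem 4.1.** *Let $R,S$ be commutative rings, $n\ge2$ and $m\le n$. Let*
$$\Phi:End\,R\langle x_1,\dots,x_n\rangle\to End\,S\langle y_1,\dots,y_m\rangle$$
*be any semigroup homomorphism. Then there is an idempotent $\lambda\in S$ such that $\Phi$ is standard over $\lambda S$ and degenerate over $(1-\lambda)S$. If $\lambda\ne0$, then $m=n$.*

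*Proof.* Let $\omega$ be $\Phi(o)$ followed by the substitution $y_j\mapsto0$. Put $I=\ker\omega$ and $V=I/I^2\cong S^m$. If $\Phi(o\varphi)=\Phi(o)$, then $\Phi(\varphi)$ preserves $I$ and induces a map $\rho(\varphi)$ on $V$. This applies to all $\varphi$ preserving $I_A$.

The maps $f_{ij}=\rho(e_{ij})-\rho(o)$ multiply as matrix units. So $V$ has a direct summand isomorphic to $(f_{11}V)^n$. The rank of $f_{11}V$ is a locally constant function on $Spec\,S$, with values 0 and 1. Splitting $S$ by an idempotent, we may assume that it is constant.

Suppose that the rank is 1. Then $m=n$ and $\sum f_{ii}=1$, so $\rho(o)=\rho(o)\sum f_{ii}=0$. By Lemma 2.6(2), $\Phi(o)=\omega$. Thus $(*)$ holds, and $\Phi$ is standard by Proposition 3.8.

Suppose that the rank is 0. Then $\Phi(e_{11})=\Phi(o)$, by Lemma 2.6(2). Given $\varphi$, write $o\varphi(x_i)=c_i\in R$, and choose endomorphisms with $g(x_i)=c_ix_1$ and $h(x_1)=1$. Then $o\varphi=he_{11}g$ and $o=hog$, so $\Phi(o\varphi)=\Phi(o)$. Hence $\Phi(o)$ is a zero of the image of $\Phi$, and $\rho$ is defined on all of $End\,A$.

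It remains to prove that $\Phi(e_\Delta)=\Phi(o)$ for $\Delta=\{1,\dots,n-1\}$. By Lemma 2.6(2), it suffices to show that the idempotent matrix $\rho(e_\Delta)-\rho(o)$ is zero. For this we may assume that $S$ is a field. Suppose that the matrix is nonzero.

Since $e_\Gamma e_{\Gamma'}=e_{\Gamma\cap\Gamma'}$, there is a decomposition
$$\rho(1)V=\bigoplus_\Gamma V_\Gamma,\qquad \rho(e_\Gamma)V=\bigoplus_{\Gamma'\subseteq\Gamma}V_{\Gamma'}.$$
Permuting the generators shows that $\dim V_\Gamma$ depends only on $|\Gamma|$. It is zero for $|\Gamma|=1$. It is also zero for $2\le|\Gamma|\le n-2$, because then $\binom n{|\Gamma|}>n$. So the $n$ spaces $V_\Gamma$ with $|\Gamma|=n-1$ are nonzero and exhaust $V$. Therefore
$$\sum_{|\Gamma|=n-1}\rho(e_\Gamma)=1,\qquad \rho(e_\Gamma)=0\ \text{ for }|\Gamma|\le n-2 .$$

Let $\psi$ fix $x_1,\dots,x_{n-2}$ and send $x_{n-1}\mapsto x_{n-1}x_n$, $x_n\mapsto0$. For $|\Gamma|=n-1$, the map $e_\Gamma\psi$ kills two generators, so $\rho(e_\Gamma\psi)=0$. Summing over $\Gamma$, we get $\rho(\psi)=0$. But $e_\Delta=\chi\psi$, where $\chi$ sends $x_n$ to $1$ and fixes the other generators. Hence $\rho(e_\Delta)=0$, a contradiction. □

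**Theorem 4.2.** *Let $R,S$ be nonzero commutative rings and $X,Y$ any sets with $|X|\ge2$. Every isomorphism $\Phi:End\,R\langle X\rangle\to End\,S\langle Y\rangle$ has the form $\Phi(\varphi)=s\varphi s^{-1}$ for a unique bijective mixed homomorphism $s$, and $s$ maps $R$ onto $S$. In particular, $R\cong S$ and $|X|=|Y|$.*

*Proof.* Put $B=S\langle Y\rangle$. The endomorphisms with scalar image are the $c$ such that $\varphi c=c$ for all $\varphi$. So, after translating $Y$, we may assume that $\Phi(o)$ sends $Y$ to $0$. Define $I,V,e,P,L$ as in Section 3.

By Lemma 2.6(2), $L\ne0$. Being projective, $L$ is free over every local ring of $S$, so it stays nonzero over some residue field. Over this field the $\Phi(e_{ii})$ give $|X|$ nonzero orthogonal idempotents on a space of dimension $|Y|$. Thus $|X|\le|Y|$, and by symmetry $|X|=|Y|$.

We claim that $P$ is a polynomial ring $S[u]$, for an element $u$ such that $s(a)=\Phi(\theta_a)u$ is a mixed homomorphism.

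Let $X$ be finite. The image of a degenerate homomorphism has a zero, whereas $End\,S'\langle Y\rangle$ has none for $S'\neq0$. So $\Phi$ is standard by Theorem 4.1, and the claim follows.

Let $X$ be infinite. For idempotents $f,g\in End\,A$ we have $Hom(fA,gA)=g\,(End\,A)f$. Hence $\Phi$ induces an equivalence between the category of algebras isomorphic to retracts of $A$ and the corresponding category for $B$. Both are closed under free products of at most $|X|$ factors. These are coproducts, so the equivalence preserves them.

Let $Q$ correspond to $S[y]$, where $y\in Y$. Then $A$ is a free product of copies of $Q$, and $x_1$ lies in the product of finitely many of them. So $R[x_1]$ is a retract of that finite product. It follows that $P$ is a retract of a free $S$-algebra of finite rank. Also, $B$ is a free product of copies of $P$, so $L$ has positive rank at every prime.

Let $\lambda\in S$ be the idempotent supported on the primes where the rank of $L$ is at least 2. We show that $\lambda=0$. Put $\psi=\theta_{[x_1,x_2]}$. Then $e_{11}h\psi=o$ for all $h\in End\,A$. Hence each polynomial $f=\Phi(\psi)y$, $y\in Y$, vanishes under all homomorphisms $B\to P$.

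Let $\mathfrak p$ be a prime not containing $\lambda$. By Lemma 2.6, some two elements of $P$ freely generate a subalgebra of $P_{\mathfrak p}$. Substituting distinct words of equal length in them for the variables of $f$ shows that $f=0$ over $S_{\mathfrak p}$. Thus $\lambda f=0$.

Let $c\in End\,A$ be such that $\Phi(c)$ multiplies every $y\in Y$ by $\lambda$. We have just shown that $\psi c=o$. Since $\Phi(c)$ commutes with all endomorphisms preserving $I$, the map $c$ commutes with all $e_{ij}$. So $c(x_i)=g(x_i)$ for a single polynomial $g$. Then $g([x_1,x_2])=\psi c(x_1)=0$ forces $g=0$. Hence $c=o$ and $\lambda=0$.

Now consider $\Phi(e_{\{1,2\}})B=\Phi(e_{11})B*\Phi(e_{22})B$. It is a retract of a free algebra of finite rank, and the action of $End\,R\langle x_1,x_2\rangle$ on it satisfies $(*)$. Corollary 3.5 and Lemma 3.6 give $P=S[u]$ and the formulas for $s(x_1+x_2)$ and $s(x_1x_2)$. The proof of Proposition 3.8 then shows that $s$ is a mixed homomorphism on all of $A$. The claim is proved.

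The map $s$ satisfies (2.1) and is the composite of the bijections
$$A\to(End\,A)e_{11}\to(End\,B)e=Hom(S[u],B)\to B .$$
It maps the fixed set $R$ of $o$ onto the fixed set $S$ of $\Phi(o)$. So $s$ is a semilinear isomorphism on one factor and a semilinear anti-isomorphism on the other, and $s(X)$ is a base. Uniqueness follows from the proof of Proposition 2.4. □

**Corollary 4.3.** Let $A=R\langle X\rangle$ with $|X|\ge2$.

1. $Aut\,End\,A\cong Aut_R\,A\rtimes(Idem\,R\rtimes Aut\,R)$. This group is generated by semi-inner and mirror automorphisms if and only if $0$ and $1$ are the only idempotents of $R$.
2. Let $X$ be finite and let $R$ be $\mathbb Z$, $\mathbb R$, a number field or a finite field. Then every non-degenerate endomorphism of the semigroup $End\,A$ is an automorphism. In particular, so is every injective endomorphism.

*Proof.* (1) By Theorem 4.2, $Aut\,End\,A$ is the group of bijective mixed homomorphisms $A\to A$. Each is uniquely a product of an $R$-automorphism, the reversal of words on a factor $\varepsilon A$, and an automorphism of the coefficients. Reversals compose by the rule $\varepsilon+\varepsilon'-2\varepsilon\varepsilon'$.

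(2) These rings have no nontrivial idempotents, and all their endomorphisms are bijective. Apply Theorem 4.1. □

**Theorem 4.4.** *For every equivalence $\Psi:\mathcal A_R^\circ\to\mathcal A_S^\circ$ there are bijective mixed homomorphisms $s_{A'}:A'\to\Psi(A')$, all of the same type, such that $\Psi(\nu)s_{A'}=s_{A''}\nu$ for all morphisms $\nu:A'\to A''$.*

*Proof.* The algebras of rank one are the non-initial objects that are not coproducts of two non-initial objects. So $\Psi$ preserves ranks. Apply Theorem 4.2 to $End\,R\langle x_1,x_2\rangle$. The resulting element $s(x_1)$ is the image of a free generator $u$ of the retract $\Psi(R[x_1])$.

For $a\in A'$ put $s_{A'}(a)=\Psi(x_1\mapsto a)(u)$. These maps are bijective and natural, and they give $s$ on $R\langle x_1,x_2\rangle$. Naturality with respect to the morphisms $R\langle x_1,x_2\rangle\to A'$ transfers the identities of Definition 2.2 to $s_{A'}$. □

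The same method applies to commutative polynomial algebras, where mixed homomorphisms are just semilinear ring homomorphisms.

**Theorem 4.5.** *Theorem 4.1 holds for homomorphisms $End\,R[x_1,\dots,x_n]\to End\,S[y_1,\dots,y_m]$. For $n\ge2$ and any finite $m$, every isomorphism between these semigroups is conjugation by a semilinear ring isomorphism.*

*Proof.* Replace words by monomials and tensor algebras by symmetric algebras. Now $E$ is a $P$-module, $G=\alpha z_1z_2+\cdots$, and $\ell(z_1)$ is the coefficient of $z_2$ in $G$. We put $u=\ell$. Only two arguments change.

In Proposition 3.4, $P$ is a retract of a polynomial algebra over $k$, with completion $k[[z]]$. It is therefore an integrally closed affine domain of dimension one. By Zaks's theorem [13], every Dedekind $k$-subalgebra of dimension one in a polynomial algebra over $k$ has the form $k[z]$. This replaces Bergman's theorem.

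In Lemma 3.6 we now have $G(t_1,t_2)\equiv t_1t_2 \bmod t_2^2$, and $s(x_1^a)=u^a+\cdots$. Let $H(t_1,t_2,t_3)$ be a nonzero series of order $D$. Put $a_i=M+(D+1)^i$ with $M>D(D+1)^3$. Exactly one monomial of $H$ has least weight for the weights $a_i$, so $H$ does not vanish at $t_i=s(x_1^{a_i})$. Hence (3.3) holds, and so does
$$G(G(t_1,t_2),t_3)=G(t_1,G(t_2,t_3)).$$
The terms linear in $t_3$ in these two identities give $F=t_1+t_2$ and $G=t_1t_2$.

The proofs of Lemma 3.7, Proposition 3.8, Theorem 4.1 and the existence part of Theorem 4.2 for finite $X$ are unchanged. □

Finally, we show that the conditions on the ranks are needed.

**Example 4.6.** Extend each endomorphism of $R\langle x_1,\dots,x_n\rangle$ by fixing one more generator. This gives an injective homomorphism with $m=n+1$, which is neither standard nor degenerate.

**Example 4.7.** Theorems 4.1 and 4.2 fail in rank one. Let $R=\mathbb F_p[\mu,\nu]/(\mu,\nu)^2$. The semigroup $End\,R[x]$ is anti-isomorphic to $(R[x],\circ)$. For $f=f_0+\mu f_1+\nu f_2$ with $f_i\in\mathbb F_p[x]$, put
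$$\Psi(f)=\begin{cases}f+\mu(f_2^p-f_2)&\text{if $f_0$ is constant,}\\ f&\text{otherwise.}\end{cases}$$
This is a bijection. We have $(f\circ g)_0=f_0(g_0)$ and $(f\circ g)_i=f_0'(g_0)g_i+f_i(g_0)$ for $i=1,2$. Therefore $\Psi(f\circ g)$ and $\Psi(f)\circ\Psi(g)$ both differ from $f\circ g$ by

* $\mu(f_2^p-f_2)(g_0)$, if $f_0$ is constant;
* $\mu f_0'(g_0)(g_2^p-g_2)$, if $g_0$ is constant and $f_0$ is not;
* $0$, in the remaining case.

So $\Psi$ is an automorphism. If it were standard, we would have $h\circ\Psi(f)=f^\sigma\circ h$ for some $\sigma\in Aut\,R$ and some $h$ invertible under composition. Taking $f=0$ gives $h(0)=0$. Taking $f=\nu x+x^N$ and reducing modulo $x^N$, for all $N$, gives $h\circ(\nu x)=(\nu x)^\sigma\circ h$. This means that $\Psi(\nu x)=\nu x$. But $\Psi(\nu x)=\nu x+\mu(x^p-x)$.
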